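\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\dA{{\cal A}}
\def\dB{{\cal B}}
\def\dD{{\cal D}}
\def\dG{{\cal G}}
\def\dH{{\cal H}}
\def\dJ{{\cal J}}
\def\dK{{\cal K}}
\def\dM{{\cal M}}
\def\dN{{\cal N}}
\def\dO{{\cal O}}
\def\dR{{\cal R}}
\def\dX{{\cal X}}
\def\dZ{{\cal Z}}
\def\gO{\Omega}
\def\gl{\lambda}
\def\eps{\varepsilon}
\def\reals{{\bf R}}
\def\complex{{\bf C}}
\def\Mat{{\rm Mat}_n}
\def\Ad{{\rm Ad}\,}
\def\tQ{\widetilde{Q}}
\def\Halmos{\quad\hfill$\Box$}

\title{Three Thermalization Results on the Unruh Effect for Interacting Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unruh predicted that a uniformly accelerated detector in the vacuum
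assumes the temperature $a/2\pi$. At fixed coupling and infinite time,
this has been proved for free fields. We prove it for arbitrary local
nets with the Bisognano-Wichmann property, massive or massless and in
any dimension: a detector with finitely many levels and a weak,
bounded, local coupling that satisfies a golden rule condition returns
to equilibrium from every normal initial state. In conformal theories
with a discrete spectrum of finite multiplicity, the same holds
for {\em all} values of the coupling constant outside a discrete set.
A third result covers de Sitter space. The proofs rest on the fact
that Borchers' commutation relations survive the coupling to a detector.
\end{abstract}

\section{Introduction}

Two different statements go by the name of the Unruh effect. The first
is static: on the observables of the Rindler wedge, the vacuum
satisfies the KMS condition with respect to the Lorentz boosts
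\cite{BW75,BW76,Sew82}. The second is dynamical: a detector with
constant acceleration $a$ that interacts with the field is driven to
the temperature $a/2\pi$, whatever its initial state. This is what
Unruh inferred from lowest order perturbation theory \cite{Unr76},
and it is what gives the temperature an operational meaning.

The static statement has been studied in great generality. Borchers
showed that the modular group of the wedge always acts on the
translations as the boosts do \cite{Bor92}, and Kuckert showed that it
acts as the boosts on the local algebras as soon as it acts on them
geometrically at all \cite{Kuc01}. The Bisognano-Wichmann property
holds for finite-component Wightman fields, for conformal nets
\cite{BGL93,GF93}, and for large classes of asymptotically complete
theories \cite{Mun01,DyM20}, although there are nets that violate it
\cite{Yng94,Mor18}.

The dynamical statement is a problem of {\em return to equilibrium},
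and it does not follow from the KMS condition. De Bi\`evre and Merkli
proved it for a weak linear coupling to the free scalar field
\cite{DM06}, using the spectral theory developed in
\cite{JP96,BFS00,Mer01,DJ03}. That theory depends on the Fock space
structure of the reservoir. The older approach of Robinson
\cite{Rob73} needs commutators that are integrable in time, which the
observables of a detector do not have. We know of no proof in which
the reservoir is an interacting relativistic field. At strong coupling
there are structural results for free reservoirs \cite{Mol14}, but the
above proofs of return to equilibrium do not apply.

The {\em first thermalization theorem} below establishes return to
equilibrium at weak coupling for every local net in Minkowski space.
The dynamics of the field is the modular group, which is the
accelerated motion if the net has the Bisognano-Wichmann property.
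No particle structure, mass gap, infrared condition or phase space
condition is assumed. If there is a mass gap, the equilibrium
correlations decay exponentially. The {\em second thermalization
theorem} removes the restriction to weak coupling for conformal
theories, up to a discrete set of coupling constants. The {\em third}
uses the Lorentz group only. It gives an explicit range of couplings
that depends neither on the theory nor on the levels of the detector,
and it applies to the Gibbons-Hawking effect \cite{GH77} as well.

All three proofs start from Borchers' relations, which say that the
modular group expands one family of lightlike translations and
contracts the other. The analogy with Anosov flows was pointed out by
Emch, Narnhofer, Thirring and Sewell \cite{ENTS94}. We show that the
relations continue to hold in the presence of a detector, after a
bounded correction of the generators. An observable that escapes
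thermalization commutes with the corrected generators. At weak coupling
it is therefore almost translation invariant, and locality separates it
from the field near the detector. Several ideas are borrowed from
hyperbolic dynamics: the use of weak limits in both time directions
(cf. \cite{Bab02}), Brin's holonomy criterion for compact extensions
\cite{Bri75}, and anisotropic weights (cf. \cite{FS11}), which replace
the complex deformation of \cite{JP96}.

Sect. \ref{results} introduces the setting and states the results.
They are proved in Sect. \ref{proofs}, and the Conclusion describes
what is left open.

\section{Preliminaries and Results}\label{results}

Let $\dO\mapsto\dA(\dO)$ be an isotonous and local net of von Neumann
algebras, indexed by the bounded open regions of $\reals^{1+s}$,
$s\geq1$, and acting on an infinite-dimensional Hilbert space $\dH$.
Let $W:=\{x:\,x_1>|x_0|\}$, and let $\dM$ be the von Neumann algebra
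generated by all $\dA(\dO)$ with $\dO\subset W$. The assumptions are
those of \cite{Kuc01}, except that $s=1$ is admitted.
\begin{quote}
{\bf (A) Translation covariance.} The translations act on the net
through a strongly continuous unitary representation $U$.

{\bf (B) Spectrum condition.} The spectrum of $U$ lies in the closed
forward light cone.

{\bf (C) Vacuum.} The $U$-invariant vectors are the multiples of one
unit vector $\gO$.

{\bf (D) Reeh-Schlieder property.} $\gO$ is cyclic for each
$\dA(\dO)$, $\dO\neq\emptyset$.
\end{quote}
Let $\Delta$ and $J$ be the modular objects of $(\dM,\gO)$, and write
$\Delta=e^{-2\pi K}$. Put $\ell_\pm:=e_1\pm e_0$ and
$U(a\ell_\pm)=e^{iaQ_\pm}$. Borchers' commutation relations
\cite{Bor92} read
\begin{equation}\label{borchers}
e^{itK}Q_\pm e^{-itK}=e^{\pm t}Q_\pm,\qquad JQ_\pm J=Q_\pm.
\end{equation}
They imply $\ker K=\complex\gO$ (see Lemma \ref{weyl}). The net has the
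{\em Bisognano-Wichmann property} if $e^{itK}$ is the unitary
representing the boost of $W$ with rapidity $t$.

The following definitions make sense for any {\em reservoir}, by which
we mean a von Neumann algebra $\dM$ with a cyclic and separating unit
vector $\gO$ such that $\ker K=\complex\gO$. Such an algebra is a
factor, since its center is fixed by the modular group.

A {\em detector} consists of a selfadjoint matrix $H$ in the algebra
$\Mat$ of complex $n\times n$-matrices and a selfadjoint {\em coupling}
$V\in\dN:=\Mat\otimes\dM$. On $\complex^n\otimes\dH$ define, for
$\gl\in\reals$,
$$K_\gl:=H+K+\gl V,\qquad\alpha^\gl_t:=\Ad e^{itK_\gl};$$
tensor factors $1$ are suppressed throughout. In a net with the
Bisognano-Wichmann property, this describes a system with Hamiltonian
$aH$, proper acceleration $a$ and proper time $t/a$.

We recall the perturbation theory of KMS states (\cite{Ara73};
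\cite{BR97}, Sect. 5.4.1; \cite{DJP03}). Equip $\Mat$ with the
Hilbert-Schmidt product and let $\dN$ act from the left on
$\dK:=\Mat\otimes\dH$. Put
$$\rho:=\frac{e^{-2\pi H}}{{\rm tr}\,e^{-2\pi H}},\qquad
\gO_0:=\rho^{1/2}\otimes\gO,\qquad \dJ(Y\otimes\xi):=Y^*\otimes J\xi,$$
$$L_0:=[H,\,\cdot\,]+K,\qquad I:=V-\dJ V\dJ,\qquad L_\gl:=L_0+\gl I.$$
Then $\dN$ has a unique normal KMS state $\omega_\gl$ for $\alpha^\gl$
at inverse temperature $2\pi$. It is given by a cyclic and separating
unit vector $\gO_\gl=\gO_0+O(\gl)$ whose modular objects are
$e^{-2\pi L_\gl}$ and $\dJ$, and
$e^{itL_\gl}B\gO_\gl=\alpha^\gl_t(B)\gO_\gl$ for $B\in\dN$.

We say that the detector {\bf thermalizes} at the coupling $\gl$ if
$$\lim_{t\to\pm\infty}\varphi(\alpha^\gl_t(B))=\omega_\gl(B)$$
for every $B\in\dN$ and every normal state $\varphi$ of $\dN$. In
particular, the field may start in the vacuum and the detector in any
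state. The density matrix of the detector then converges, and the limit
differs by $O(\gl)$ from $\rho$, the Gibbs state of $aH$ at the
temperature $a/2\pi$.

A selfadjoint operator $Q$ in $\dH$ has {\em weight} $\pm1$ if
$e^{itK}Qe^{-itK}=e^{\pm t}Q$. A bounded operator $B$ is {\em
differentiable} with respect to $Q$ if $a\mapsto e^{iaQ}Be^{-iaQ}$ has
a derivative $\partial B$ in norm at $a=0$. In this case $B$ preserves
the domain of $Q$, and $\partial B=i[Q,B]$ there. Differentiable local
observables are obtained by smearing arbitrary ones. The first step is
the following lemma, which holds at any coupling strength.

\begin{lemma}\label{main lemma}
Consider any reservoir, and let $Q_\pm$ be operators of weights
$\pm1$. Assume that $V$ is differentiable with respect to both, with
derivatives $\partial_\pm V$, and define
$$\tQ_\pm:=Q_\pm+h_\pm,\qquad
h_\pm:=\mp\gl\int_0^\infty e^{-t}\alpha^\gl_{\pm t}(\partial_\pm V)\,dt.$$

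(i) One has $e^{itK_\gl}\tQ_\pm e^{-itK_\gl}=e^{\pm t}\tQ_\pm$. Hence
the von Neumann algebra $\dZ_\gl$ of all elements of $\dN$ that commute
with both groups $e^{ia\tQ_\pm}$ is invariant under $\alpha^\gl$.

(ii) Assume that $\dM$ is generated by elements on which both groups
$\Ad e^{iaQ_\pm}$ act norm continuously. If $\dZ_\gl=\complex1$, the
detector thermalizes at the coupling $\gl$.
\end{lemma}

Some condition on $V$ is needed, as the case $V=0$ shows. For a net,
let $\dD$ be the space of vectors whose joint spectral support with
respect to $(Q_+,Q_-)$ is compact and does not meet the coordinate
axes. For an operator $X=(X_{jk})$ on $\complex^n\otimes\dH$, let
$\langle\eta|X|\gO\rangle$ be the matrix with entries
$\langle\eta,X_{jk}\gO\rangle$. For $\eta\in\dD$, put
\begin{equation}\label{amplitude}
S(\eta):=\int_{-\infty}^\infty\langle\eta|\alpha^0_t(V)|\gO\rangle\,dt\in\Mat.
\end{equation}
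The integrand is $O(e^{-|t|})$, because $\eta$ is in the range of both
$Q_+$ and $Q_-$, and
\begin{equation}\label{scaling}
\partial_\pm\alpha^0_t(V)=e^{\mp t}\alpha^0_t(\partial_\pm V).
\end{equation}
The entries of $S(\eta)$ are the first order amplitudes for transitions
of the detector during which the field passes from $\gO$ to $\eta$. We
call $V$ {\bf effective} if the matrices $S(\eta)$ and their adjoints
generate the unital algebra $\Mat$. This is the familiar requirement
that the transitions allowed by the golden rule connect all states of
the detector.

\begin{theorem}[First Thermalization Theorem]\label{first}
Assume (A) -- (D). Let $V\in\Mat\otimes\dA(\dO)$, $\dO\subset W$, be
differentiable with respect to $Q_\pm$ and effective. Then there is a
$\gl_0>0$ such that the detector thermalizes whenever $0<|\gl|<\gl_0$.
\end{theorem}

The net has a {\em mass gap} if the spectrum of $U$ on $\gO^\perp$ lies
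in $\{p:\,p^2\geq m^2\}$ for some $m>0$.

\begin{corollary}\label{rate}
If, in addition, the net has a mass gap, then for every sufficiently
small $\gl\neq0$ there is a $\gamma>0$ such that
$$\omega_\gl(A\,\alpha^\gl_t(B))=\omega_\gl(A)\,\omega_\gl(B)+O(e^{-\gamma t})
\qquad(t\to\infty)$$
for all $A,B\in\dN$ that are differentiable with respect to $Q_\pm$.
\end{corollary}

The next proposition shows that effective couplings are the rule, and
that the Bisognano-Wichmann property cannot be dispensed with if the
detector is to follow the boosts. For $G\in\Mat$, write
$e^{itH}Ge^{-itH}=\sum_\nu e^{i\nu t}G_\nu$. A subset of an open
interval is called {\em discrete} if it has no accumulation point in
that interval.

\begin{proposition}\label{complements}
Assume (A) -- (D).

(i) Let the net have a mass gap, or let it be Poincar\'e covariant with
$s\geq2$. Let $A=A^*\notin\complex1$ be a local observable in $W$ that
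is differentiable with respect to $Q_\pm$. Then there is a discrete set
$\Sigma_A\subset\reals$ such that $G\otimes A$ is effective whenever
$G=G^*$, only scalars commute with both $H$ and $G$, and $G_\nu=0$ for
all $\nu\in\Sigma_A$.

(ii) Let $e^{itK'}$ fix $\gO$ and implement the boosts of $W$ on the
net and on the translations. If, for some $H$, $V$ and $\gl$, the
dynamics generated by $H+K'+\gl V$ has a normal KMS state on $\dN$ at
some inverse temperature $\beta>0$, then $\beta=2\pi$ and $K'=K$.
\end{proposition}
For example, Unruh's two-level detector, weakly coupled through any
such $A$, thermalizes for all level spacings outside a discrete set.

The other two theorems concern general reservoirs. Let $\Pi$ be the
projection of $\dK$ onto $\Mat\otimes\gO$, and $\Pi^\perp:=1-\Pi$.
Effectiveness is replaced by the following condition.
\begin{quote}
{\bf (G) Golden rule condition.} If $Y=Y^*\in\Mat$ commutes with $H$
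and is not a scalar, then $\Pi^\perp[V,Y]\gO_0$ is not in the range
of $L_0$.
\end{quote}
If that vector is in the range of $L_0$, then
$\|\int_0^T\Pi^\perp[\alpha^0_t(V),Y]\gO_0\,dt\|^2$ is bounded in $T$.
So (G) holds whenever these transition probabilities grow at a nonzero
rate. For a net, every effective coupling satisfies (G) (Lemma
\ref{golden}).

\begin{theorem}[Second Thermalization Theorem]\label{second}
Consider a reservoir with operators $Q_1,\dots,Q_p$, each of weight
$+1$ or $-1$, such that $JQ_jJ=\pm Q_j$ and
$\bigcap_j\ker Q_j=\complex\gO$. Assume that
$$\Big\{\xi\in\bigcap_jD(Q_j):\ \|\xi\|^2+\sum_j\|Q_j\xi\|^2\leq1\Big\}$$
is precompact in $\dH$, and let $V$ be differentiable with respect to
all $Q_j$.

(i) For every $\gl\in\reals$, the eigenvectors of $L_\gl$ span a
finite-dimensional space, and $L_\gl$ is absolutely continuous on its
orthogonal complement.

(ii) If (G) holds, there is a discrete set $\Sigma\subset\reals$ such
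that for all $\gl\notin\Sigma$, the operator $L_\gl$ is absolutely
continuous on $\gO_\gl^\perp$ and the detector thermalizes.
\end{theorem}

This applies to every conformally covariant net whose conformal
Hamiltonian $H_c$ has compact resolvent and kernel $\complex\gO$.
Such a net has the Bisognano-Wichmann property, and $J$ implements the
reflection at the edge of $W$ on the conformal group \cite{BGL93}. Take
for the $Q_j$ the generators of the translations and of the special
conformal transformations in the directions $\ell_\pm$. On the
G\aa rding domain, which is a core for it, $H_c$ is a linear
combination of these four operators. By taking adjoints, the same
holds on $\bigcap_jD(Q_j)$, and the hypotheses follow. The class
includes the free massless scalar field and the free Maxwell field in
four dimensions, but no field equation is used.

The theorem applies in the same way to a M\"obius covariant net on the
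line whose conformal Hamiltonian has finite multiplicities, with $\dM$
the algebra of the half line $x>0$ \cite{BGL93,GF93}. In the coordinate
$u$ defined by $x=e^{2\pi u/\beta}$, this reservoir is a chiral field on
the whole $u$-axis at inverse temperature $\beta$. So one also obtains
return to equilibrium, at any temperature and for all but a discrete
set of couplings, for an impurity at rest in such a field.

\begin{theorem}[Third Thermalization Theorem]\label{third}
Consider a reservoir and a strongly continuous unitary representation
$U$ of $SL(2,\reals)$ on $\dH$ that fixes $\gO$ and satisfies
$$U\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}=e^{itK},\qquad
U(w)\dM U(w)^*\subset\dM'\quad\mbox{for }
w:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Define $Q_\pm$ by
$e^{iaQ_+}=U\big(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\big)$ and
$e^{iaQ_-}=U\big(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\big)$,
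and assume that $\dM$ is generated by elements on which both groups act
norm continuously. Let $V$ satisfy (G) and be differentiable with
$\|\partial_\pm V\|\leq v$, where $v>0$. Then the detector thermalizes
for all $\gl$ in the interval $|\gl|<1/(6v)$ outside a discrete subset.
\end{theorem}

For a Poincar\'e covariant net with $s\geq2$ and the Bisognano-Wichmann
property, take the Lorentz transformations of $(x_0,x_1,x_2)$. Then $w$
is a rotation by $\pi$, and the condition on $U(w)$ follows from
locality. The same subgroup acts on de Sitter space, viewed as a
hyperboloid, and $w$ maps the static patch onto its causal complement.
So the theorem covers a detector at rest in the static patch, for every
local covariant net with a unique invariant vector that is cyclic and
satisfies the geodesic KMS condition of \cite{BB99}.

\section{Proofs}\label{proofs}

We begin with three standard facts.

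\begin{lemma}\label{weyl}
If $L$ and $Q$ are selfadjoint and $e^{itL}Qe^{-itL}=e^{\pm t}Q$, then
$\ker Q$ reduces $L$, and $L$ is absolutely continuous on
$(\ker Q)^\perp$. In particular, $\ker Q$ contains all eigenvectors of
$L$.
\end{lemma}
{\it Proof.} On $(\ker Q)^\perp$, the groups $e^{itL}$ and $|Q|^{ia}$
satisfy the Weyl relations, so the Stone-von Neumann theorem
applies.\Halmos

\medskip\noindent
For a net, a vector annihilated by $Q_+$ and $Q_-$ has energy zero, so
it is a multiple of $\gO$ by (B) and (C). This gives
$\ker K=\complex\gO$.

\begin{lemma}\label{fixed}
A continuous one-parameter group of automorphisms of a
finite-dimensional C$^*$-algebra $\neq\complex1$ has a selfadjoint
fixed point that is not a scalar.
\end{lemma}
{\it Proof.} The group has the form $\Ad e^{itk}$ with $k=k^*$ in the
algebra, and it fixes every maximal abelian subalgebra containing
$k$.\Halmos

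\begin{lemma}\label{slice}
Let $\dR$ be a factor and $\phi$ a bounded linear functional on $\dR'$.
Then
$$\Phi\Big(\sum_jB_jC_j\Big):=\sum_j\phi(C_j)B_j,\qquad
B_j\in\dR,\ C_j\in\dR',$$
defines a map of norm at most $\|\phi\|$ on the C$^*$-algebra generated
by $\dR$ and $\dR'$. If $\phi$ is a state, $\Phi$ is completely
positive.
\end{lemma}
{\it Proof.} As $\dR$ is a factor, multiplication is injective on the
algebraic tensor product of $\dR$ and $\dR'$. The operator norm is
therefore a C$^*$-norm on it, and it dominates the spatial one
(\cite{Tak79}, Sect. IV.4). So $\Phi$ is a $*$-homomorphism onto the
spatial tensor product, followed by a slice map.\Halmos

\subsection*{Proof of Lemma \ref{main lemma}}

(i) The unitaries $u_t:=e^{itK_\gl}e^{-itK_0}$ satisfy
$\frac{d}{dt}u_t=i\gl u_t\alpha^0_t(V)$ strongly. With
$\tau_a:=\Ad e^{iaQ_\pm}$, it follows that
$$\tau_a(u_t)u_t^*-1=i\gl\int_0^t\tau_a(u_r)
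\big(\tau_a\alpha^0_r(V)-\alpha^0_r(V)\big)u_r^*\,dr.$$
Divide by $a$ and use (\ref{scaling}), which depends on the weights
only. One finds that $u_t$ is differentiable and that
$$(\partial_\pm u_t)u_t^*=i\gl\int_0^te^{\mp r}\alpha^\gl_r(\partial_\pm V)\,dr.$$
So $u_t$ and $u_t^*$ preserve $D(Q_\pm)$, and
$u_tQ_\pm u_t^*=Q_\pm+i(\partial_\pm u_t)u_t^*$. Hence
$$e^{itK_\gl}Q_\pm e^{-itK_\gl}=e^{\pm t}\Big(Q_\pm-\gl\int_0^t
e^{\mp r}\alpha^\gl_r(\partial_\pm V)\,dr\Big).$$
By the definition of $h_\pm$,
$$\alpha^\gl_t(h_\pm)=-e^{\pm t}\gl\int_t^{\pm\infty}
e^{\mp r}\alpha^\gl_r(\partial_\pm V)\,dr,$$
and the sum of these two equations is the assertion.

\medskip
(ii) Let $(t_k)$ be any sequence tending to $+\infty$. Along a free
ultrafilter, form the weak limits
$$\Theta_\pm(B):=\lim\alpha^\gl_{\pm t_k}(B)\in\dN,\qquad
C:=\lim e^{it_kL_\gl}.$$
Then $\Theta_+(B)\gO_\gl=CB\gO_\gl$ and
$\Theta_-(B)\gO_\gl=C^*B\gO_\gl$. As $\gO_\gl$ is separating, the maps
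$\Theta_\pm$ are weakly continuous on bounded sets. They commute with
each other, since $C$ belongs to the abelian von Neumann algebra
generated by $L_\gl$.

Suppose that $\Ad e^{iaQ_\pm}$ acts norm continuously on $B\in\dN$.
So does $\Ad e^{ia\tQ_\pm}$, because
$\|e^{ia\tQ_\pm}-e^{iaQ_\pm}\|\leq|a|\,\|h_\pm\|$. By (i),
$$\|[e^{ia\tQ_\pm},\alpha^\gl_{\pm t}(B)]\|
=\|[e^{ie^{-t}a\tQ_\pm},B]\|\to0\qquad(t\to+\infty),$$
so $\Theta_\pm(B)$ commutes with $e^{ia\tQ_\pm}$. By Kaplansky's
density theorem, this extends to all $B\in\dN$. It follows that
$$\Theta_+\Theta_-(B)=\Theta_-\Theta_+(B)\in\dZ_\gl=\complex1.$$
Thus $C^*C=CC^*$ has range $\complex\gO_\gl$, and $C$ and $C^*$ vanish
on $\gO_\gl^\perp$. This means $\Theta_\pm(B)=\omega_\gl(B)1$. As the
sequence and the ultrafilter were arbitrary, $\alpha^\gl_t(B)$
converges $\sigma$-weakly to $\omega_\gl(B)1$ as
$t\to\pm\infty$.\Halmos

\bigskip\noindent
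Two remarks on this proof will be needed. First, for complex $\gl$ the
operator $e^{it(K_0+\gl V)}$ is entire in $\gl$ and has norm at most
$e^{|t|\,|{\rm Im}\,\gl|\,\|V\|}$. So $h_\pm$ {\em extends to a norm
holomorphic function of $\gl$ in a strip around the real axis}.

Second, part (i) does not involve the algebra $\dN$, so it also applies
to $L_0$ and $I$ in the place of $K_0$ and $V$. If $Q$ has weight
$\pm1$, if $JQJ\in\{Q,-Q\}$, and if $V$ is differentiable with respect
to $Q$, then $I$ is differentiable as well. One obtains a bounded
selfadjoint operator $\hat h(\gl)$ on $\dK$ with
\begin{equation}\label{hat}
e^{itL_\gl}(Q+\hat h(\gl))e^{-itL_\gl}=e^{\pm t}(Q+\hat h(\gl)),\qquad
\|\hat h(\gl)\|\leq2|\gl|\,\|\partial V\|,
\end{equation}
and $\hat h$ also extends holomorphically to a strip.

\subsection*{Proof of Theorem \ref{first}}

For $x=a\ell_++b\ell_-$, put $|x|:=|a|+|b|$ and $\tau_x:=\Ad U(x)$.
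Note that $|e_1|=1$, and that $\tau_x(\dM)\subset\dM$ if $a,b\geq0$.
Smearing over such $x$ shows that the density assumption of Lemma
\ref{main lemma} (ii) holds. So it suffices to prove
$\dZ_\gl=\complex1$ for small $\gl\neq0$. We assume $0<|\gl|\leq1$ and
put $v:=\max_\pm\|\partial_\pm V\|$.

For $r\geq0$, define the increasing family of algebras
$$\dB_r:=\Mat\otimes\tau_{re_1}(\dM)'.$$
By isotony and (\ref{borchers}),
$$\tau_x(\dB_r)\subset\dB_{r+2|x|},\qquad
\alpha^0_t(\dB_r)\subset\dB_{e^{|t|}r}.$$
By locality there is an $r_0$ such that $V$ and $\partial_\pm V$ belong
to $\dB_{r_0}$. The Dyson series of $u_t$ then shows that
$\alpha^\gl_t(\partial_\pm V)\in\dB_{e^{|t|}r_0}$.

For $X\in\dZ_\gl$, define the seminorms
\begin{align*}
d(X)&:=\sup\{\|[Y,X]\|:\ Y\in\Mat,\ \|Y\|\leq1\},\\
p_r(X)&:=\sup\{\|[Y,X]\|:\ Y\in\dB_r,\ \|Y\|\leq1\},\\
N(X)&:=\sup_{t\in\reals}p_{r_0}(\alpha^\gl_t(X)).
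\end{align*}
One has $d(X)\leq N(X)\leq2\|X\|$, and $N$ is invariant under
$\alpha^\gl$ and under taking adjoints. The aim is to prove
$N(X)\leq\frac12N(X)$. For this it is essential that every error below
is estimated by $N(X)$ and not by $\|X\|$.

The first lemma says that $X$ almost commutes with the field near the
detector. Write $X_r:=\tau_{re_1}(X)$.

\begin{lemma}\label{field}
For $X\in\dZ_\gl$, one has
$$\|\tau_x(X)-X\|\leq|x|\,|\gl|\,vN(X),\qquad
p_r(X)\leq n^2d(X)+2r|\gl|\,vN(X).$$
\end{lemma}
{\it Proof.} Write $h_\pm=\mp\gl k_\pm$, where
$k_\pm=\int_0^\infty e^{-t}\alpha^\gl_{\pm t}(\partial_\pm V)\,dt$.
As $X$ commutes with $Q_\pm+h_\pm$, it preserves $D(Q_\pm)$, and
$i[Q_\pm,X]=\pm i\gl[k_\pm,X]$. Hence $\tau_x(X)$ has the weakly
continuous weak derivatives
\begin{equation}\label{parallel}
\frac{\partial}{\partial a}\tau_x(X)=i\gl\,\tau_x([k_+,X]),\qquad
\frac{\partial}{\partial b}\tau_x(X)=-i\gl\,\tau_x([k_-,X]).
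\end{equation}
The definition of $N$ gives
\begin{equation}\label{orbit}
\|[\alpha^\gl_t(\partial_\pm V),X]\|\leq vN(X)\qquad\mbox{for all }t,
\end{equation}
so $\|[k_\pm,X]\|\leq vN(X)$, and the first inequality follows.

Let $Y=\sum e_{jk}\otimes Y_{jk}\in\dB_r$, where the $e_{jk}$ are
matrix units. Each $Y_{jk}$ commutes with $X_r$, so
\begin{equation}\label{product}
[Y,X_r]=\sum_{j,k}[e_{jk},X_r]\,Y_{jk}.
\end{equation}
This has norm at most $n^2d(X)\|Y\|$, since $\tau_x$ fixes $\Mat$.
As $\|X_r-X\|\leq r|\gl|vN(X)$, the second inequality follows.\Halmos

\bigskip\noindent
The second lemma says that $X$ almost commutes with the detector. The
reason is that the two equations (\ref{parallel}) have to be
compatible, and to first order in $\gl$ the obstruction is given by the
amplitudes $S(\eta)$.

\begin{lemma}\label{detector}
For every $\eta\in\dD$, there is a function $\eps(\gl)$ that tends to
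zero as $\gl\to0$ and satisfies
$$\|[S(\eta),X]\|\leq\eps(\gl)N(X)\qquad\mbox{for all }X\in\dZ_\gl.$$
\end{lemma}
{\it Proof.} For a test function $f$ of $x=a\ell_++b\ell_-$, write
$$B(f):=\int f(x)\tau_x(B)\,da\,db,\qquad U_f:=\int f(x)U(x)\,da\,db.$$
Choose $g\in C_c^\infty(\reals^2)$ whose Fourier transform has no zeros
on the spectral support of $\eta$; any nonzero $g\geq0$ with
sufficiently small support will do. Denote its derivatives by $g_a$,
$g_b$, $g_{ab}$. Since $U_{g_{ab}}=-Q_+Q_-U_g$, there is a vector
$\zeta$ with $U_{g_{ab}}^*\zeta=-\eta$.

Compute $X(g_{ab})$ by partial integration, once in $a$ and once in
$b$. By (\ref{parallel}), and since $\gl\neq0$, one obtains
\begin{equation}\label{closed}
[k_+,X](g_b)+[k_-,X](g_a)=0.
\end{equation}

Fix $T>0$. In what follows, $c$ and $c_T$ are constants that do not
depend on $\gl$ and $X$, and $c$ does not depend on $T$ either. Define
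$$k^T_\pm:=\int_0^Te^{-t}\alpha^0_{\pm t}(\partial_\pm V)\,dt.$$
The difference $k_\pm-k^T_\pm$ consists of two parts. The integral over
$t>T$ has a commutator with $X$ of norm at most $e^{-T}vN(X)$, by
(\ref{orbit}). The rest belongs to $\dB_{e^Tr_0}$ and has norm at most
$2|\gl|\,\|V\|v$, because
$\|\alpha^\gl_t-\alpha^0_t\|\leq2|\gl t|\,\|V\|$. By Lemma \ref{field},
$p_{e^Tr_0}(X)\leq c_TN(X)$. Hence
$$\|[k_\pm-k^T_\pm,X]\|\leq(ve^{-T}+c_T|\gl|)N(X).$$

Next put $r:=e^Tr_0+2\sup\{|x|:\,x\in{\rm supp}\,g\}$. For $x$ in the
support of $g$, one has $\tau_x(k^T_\pm)\in\dB_r$, and Lemma
\ref{field} gives
$$\|\tau_x([k^T_\pm,X])-[\tau_x(k^T_\pm),X_r]\|
\leq2v\|\tau_x(X)-X_r\|\leq c_T|\gl|N(X).$$
Inserting both estimates into (\ref{closed}), one finds
\begin{equation}\label{curvature}
\|[F,X_r]\|\leq(ce^{-T}+c_T|\gl|)N(X),\qquad
F:=k^T_+(g_b)+k^T_-(g_a)\in\dB_r.
\end{equation}

By (\ref{scaling}),
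$k^T_\pm=\partial_\pm\int_0^T\alpha^0_{\pm t}(V)\,dt$. Another partial
integration gives $F=-V_T(g_{ab})$ with
$V_T:=\int_{-T}^T\alpha^0_t(V)\,dt$. Therefore
$$\langle\zeta|F|\gO\rangle=\langle\eta|V_T|\gO\rangle=:S_T,\qquad
\|S_T-S(\eta)\|\leq ce^{-T}.$$

Now apply Lemma \ref{slice} to the factor
$\dR:=\Mat\otimes\tau_{re_1}(\dM)$ and the functional
$\phi:=\langle\zeta,\,\cdot\,\gO\rangle$ on its commutant
$\tau_{re_1}(\dM)'$. By (\ref{product}), one has
$\Phi([F,X_r])=[S_T,X_r]$, and this operator has the same norm as
$[S_T,X]$. So (\ref{curvature}) and $d(X)\leq N(X)$ imply
$$\|[S(\eta),X]\|\leq(ce^{-T}+c_T|\gl|)N(X).$$
It remains to put $\eps(\gl):=\inf_T(ce^{-T}+c_T|\gl|)$.\Halmos

\bigskip\noindent
The theorem now follows. Applied to $X^*$, Lemma \ref{detector} gives
the same bound for $S(\eta)^*$. As $V$ is effective, $\Mat$ is spanned
by finitely many products of such matrices. By the Leibniz rule,
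$d(X)\leq\eps'(\gl)N(X)$ for all $X\in\dZ_\gl$, where $\eps'(\gl)\to0$.
Insert this into Lemma \ref{field}, replace $X$ by $\alpha^\gl_t(X)$,
and take the supremum over $t$. The result is
$$N(X)\leq\big(n^2\eps'(\gl)+2r_0v|\gl|\big)N(X).$$
So $N(X)=0$ if $\gl\neq0$ is small enough. Then $X$ commutes with
$\Mat$, i.e., $X\in\dM$, and $\tau_x(X)=X$ by Lemma \ref{field}. Hence
$Q_\pm X\gO=0$ and $X\gO\in\complex\gO$. As $\gO$ is separating, $X$ is
a scalar.\Halmos

\subsection*{Proof of Corollary \ref{rate}}

By (B), each of the operators $P_\pm:=|Q_\pm|$ equals $Q_\pm$ up to a
sign, and $P_+P_-\geq m^2$ on $\Pi^\perp\dK$. Define the weights
$$\Xi_t:=\left(\frac{1+e^{-t}P_+}{1+e^tP_-}\right)^{1/2},\qquad\Xi:=\Xi_0.$$
By (\ref{borchers}), $\Xi e^{itL_0}=e^{itL_0}\Xi_t$. On the joint
spectrum one has
$$\frac{d}{dt}\log\Xi_t=-\frac12\left(\frac{y_+}{1+y_+}+\frac{y_-}{1+y_-}\right),
\qquad y_\pm:=e^{\mp t}P_\pm.$$
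Where $y_+y_-\geq m^2$, this is at most $-\gamma_0$, with
$\gamma_0:=m/(2+2m)$. So $\Xi e^{itL_0}\Xi^{-1}$, $t\geq0$, extends to
a strongly continuous semigroup $T_0(t)$ that commutes with $\Pi$, is
unitary on $\Pi\dK$, and has norm at most $e^{-\gamma_0t}$ on
$\Pi^\perp\dK$. Let $\Gamma_0$ be its generator.

As $I$ is selfadjoint and differentiable, the operators
$(1+P_+)I(1+P_+)^{-1}$ and $(1+P_-)^{-1}I(1+P_-)$ are bounded. Apply
the three lines theorem to the conjugates of $I$ by
$(1+P_+)^z(1+P_-)^{z-1}$, between vectors of compact spectral support.
At $z=1/2$ one finds that $I$ preserves $D(\Xi)$ and that
$\Xi I\Xi^{-1}$ has a bounded extension $I'$. Let $T_\gl(t)$ be the
semigroup generated by $\Gamma_0+i\gl I'$. The Dyson series shows that
$\Xi e^{itL_\gl}=T_\gl(t)\Xi$ on $D(\Xi)$.

If $|\gl|\,\|I'\|<\gamma_0$, then $\Gamma_0-\gamma_0\Pi+i\gl I'$
generates an exponentially decaying semigroup. Since $\Pi$ has finite
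rank, $T_\gl$ is quasi-compact. Hence there are a $\gamma>0$, finitely
many numbers $z_j$ with ${\rm Re}\,z_j\geq0$, and operator valued
polynomials $\pi_j$ such that
$$T_\gl(t)=\sum_je^{z_jt}\pi_j(t)+O(e^{-\gamma t})$$
in norm (\cite{EN00}, Sect. V.3).

By (\ref{hat}) and Lemma \ref{weyl}, $\gO_\gl$ is in
$D(Q_+)\cap D(Q_-)$. So are $A^*\gO_\gl$ and $B\gO_\gl$, and these
vectors are therefore in the domains of $\Xi$ and $\Xi^{-1}$. Thus
$$\omega_\gl(A\,\alpha^\gl_t(B))
=\langle\Xi^{-1}A^*\gO_\gl,\,T_\gl(t)\,\Xi B\gO_\gl\rangle.$$
By Theorem \ref{first}, this converges to $\omega_\gl(A)\omega_\gl(B)$.
An exponential polynomial with exponents in ${\rm Re}\,z\geq0$ that
converges as $t\to\infty$ is constant, which proves the
statement.\Halmos

\subsection*{Proof of Proposition \ref{complements}}

(i) First, $\dD$ is dense in $\gO^\perp$. This is evident if there is a
mass gap. In the other case, the projection onto
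$\ker Q_\pm\ominus\complex\gO$ is the spectral projection of an open
light ray. Its conjugates under small rotations that move the ray are
orthogonal to it and converge to it strongly, so it vanishes.

As $A\gO\notin\complex\gO$, one of the functions
$$s_\eta(\nu):=\int e^{i\nu t}\langle\eta,e^{itK}A\gO\rangle\,dt,
\qquad\eta\in\dD,$$
does not vanish identically. They are analytic for $|{\rm Im}\,\nu|<1$,
so the set $\Sigma_A$ of their common real zeros is discrete. One has
$S(\eta)=\sum_\nu s_\eta(\nu)G_\nu$, and replacing $\eta$ by
$e^{irK}\eta\in\dD$ multiplies $s_\eta(\nu)$ by $e^{i\nu r}$. Hence the
span of the $S(\eta)$ contains all $G_\nu$. The commutant of the
$G_\nu$ is a $*$-algebra invariant under $\Ad e^{itH}$, and its fixed
points commute with $H$ and $G$. By Lemma \ref{fixed}, it is trivial.

\medskip
(ii) Perturbing the given state by $-\gl V$ yields a normal KMS state
of the uncoupled dynamics. Its restriction $\varphi$ to $\dM$ is a
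normal KMS state for $\Ad e^{itK'}$. By Lemma \ref{weyl},
$\ker K'=\complex\gO$. As $\gO$ is separating, the mean ergodic theorem
shows that the time averages of any $A\in\dM$ converge
$\sigma$-weakly to $\langle\gO,A\gO\rangle1$. So $\varphi$ is the vacuum
state, and $\Delta=e^{-\beta K'}$. Comparing the action of $K'$ on the
translations with (\ref{borchers}) gives $\beta=2\pi$.\Halmos

\subsection*{Proof of Theorem \ref{second}}

The following lemma will be used for the third theorem as well. Its
second part is a version of the usual golden rule argument for
Liouvilleans (cf. \cite{JP96,Mer01}).

\begin{lemma}\label{golden}
(i) For a net, every effective coupling satisfies (G).

(ii) Consider any reservoir. Let $\gl_k\to0$, $\gl_k\neq0$, and let
$X_k=X_k^*\in\dN$ be fixed by $\alpha^{\gl_k}$, with
$\omega_{\gl_k}(X_k)=0$. If the vectors $\psi_k:=X_k\gO_{\gl_k}$
satisfy $\|\psi_k\|=1$ and $\|\Pi^\perp\psi_k\|=O(\gl_k)$, then (G)
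fails.
\end{lemma}
{\it Proof.} (i) Let $Y=Y^*$ commute with $H$, and let
$\Pi^\perp[V,Y]\gO_0=L_0\xi$. For $\eta\in\dD$ and $G\in\Mat$,
$${\rm tr}\big(G^*[S(\eta),Y]\rho^{1/2}\big)=\lim_{T\to\infty}\int_{-T}^T
\langle G\otimes\eta,e^{itL_0}L_0\xi\rangle\,dt=0,$$
since the integrand is a derivative and $e^{itK}\eta\to0$ weakly by
Lemma \ref{weyl}. So $Y$ commutes with all $S(\eta)$ and their
adjoints, and it is a scalar.

(ii) As $X_k$ is selfadjoint and fixed by the modular group of
$\omega_{\gl_k}$, one has $\dJ\psi_k=\psi_k$ and
$L_0\psi_k=-\gl_kI\psi_k$. Along a subsequence, $\psi_k$ converges to a
unit vector $\psi\in\Pi\dK$ with $\dJ\psi=\psi$, $L_0\psi=0$ and
$\psi\perp\gO_0$. So $\psi=Y\gO_0$ for a selfadjoint $Y\in\Mat$ that
commutes with $H$ and is not a scalar.

The vectors $\xi_k:=-\gl_k^{-1}\Pi^\perp\psi_k$ are bounded, and
$L_0\xi_k=\Pi^\perp I\psi_k$ converges to $\Pi^\perp I\psi$. As the
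graph of $L_0$ is weakly closed, $\Pi^\perp I\psi$ is in the range of
$L_0$. Now $Y$ commutes with $L_0$ and $\dJ V\dJ$, and
$\dJ V\gO_0=e^{-\pi L_0}V\gO_0$. Therefore
$$I\psi=[V,Y]\gO_0+(1-e^{-\pi L_0})YV\gO_0.$$
The last term is in the range of $L_0$ by the spectral theorem, and
this range is invariant under $\Pi^\perp$. So it contains
$\Pi^\perp[V,Y]\gO_0$.\Halmos

\bigskip\noindent
Turning to the theorem, let $\hat h_j(\gl)$ be the operator that
(\ref{hat}) associates with $Q_j$, and define
$$\dG_\gl:=\bigcap_j\ker(Q_j+\hat h_j(\gl))\subset\dK.$$
For $\psi\in\dG_\gl$, one has
\begin{equation}\label{virial}
\|Q_j\psi\|\leq2|\gl|\,\|\partial_jV\|\,\|\psi\|.
\end{equation}
So the unit ball of $\dG_\gl$ is precompact, and $\dG_\gl$ has finite
dimension. By Lemma \ref{weyl}, it reduces $L_\gl$, and the absolutely
continuous subspace of $L_\gl$ contains each of the spaces
$\ker(Q_j+\hat h_j(\gl))^\perp$. It therefore contains their closed
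span, which is $\dG_\gl^\perp$. This proves (i), and it shows that
$\dG_\gl$ is the span of the eigenvectors of $L_\gl$.

Next we show that $\dG_\gl=\complex\gO_\gl$ for small $\gl\neq0$.
Consider the $*$-algebra spanned by all $B\in\dN$ with
$\alpha^\gl_t(B)=e^{i\mu t}B$ for some real $\mu$. The map
$B\mapsto B\gO_\gl$ embeds it into $\dG_\gl$. The image is dense, hence
all of $\dG_\gl$: by the mean ergodic theorem, the projection of
$B\gO_\gl$ onto $\ker(L_\gl-\mu)$ is the image of the time average of
$e^{-i\mu t}\alpha^\gl_t(B)$, for any $B\in\dN$.

Suppose that $\dim\dG_{\gl_k}>1$ for a sequence $\gl_k\to0$,
$\gl_k\neq0$. By Lemma \ref{fixed}, there are selfadjoint fixed points
$X_k$ that are not scalars. We may assume $\omega_{\gl_k}(X_k)=0$ and
$\|X_k\gO_{\gl_k}\|=1$. The compactness assumption and
$\bigcap_j\ker Q_j=\complex\gO$ imply an inequality
$$\|\Pi^\perp\psi\|^2\leq c\sum_j\|Q_j\psi\|^2\qquad\mbox{for }
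\psi\in\bigcap_jD(Q_j),$$
since otherwise a sequence of unit vectors in $\Pi^\perp\dK$ would
converge to a vector in the common kernel. Together with
(\ref{virial}), this shows that Lemma \ref{golden} (ii) applies, in
conflict with (G).

It remains to continue in $\gl$. Let $\dX$ be the Hilbert space
$\bigcap_jD(Q_j)\subset\dK$ with the squared norm
$\|\psi\|^2+\sum_j\|Q_j\psi\|^2$. The inclusion $\iota:\dX\to\dK$ is
compact, the $Q_j$ define bounded maps $q_j:\dX\to\dK$, and
$\iota^*\iota+\sum_jq_j^*q_j=1$. With the projection $P_0$ onto
$\complex\gO_0$, put
$$F(\gl):=\iota^*P_0\iota+\sum_j\big(q_j^*+\iota^*\hat h_j(\gl)\big)
\big(q_j+\hat h_j(\gl)\iota\big).$$
This function is holomorphic in a strip around the real axis, and
$F(\gl)-1$ is compact. For real $\gl$, its kernel is
$\dG_\gl\cap\gO_0^\perp$. For small $\gl\neq0$ this is trivial, since
$\dG_\gl=\complex\gO_\gl$ and $\gO_\gl\to\gO_0$. By the analytic
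Fredholm theorem (\cite{RS80}, Thm. VI.14), $F(\gl)$ is invertible for
all real $\gl$ outside a discrete set $\Sigma$.

For these $\gl$ one has $\dim\dG_\gl\leq1$, so
$\dG_\gl=\complex\gO_\gl$. By the Riemann-Lebesgue lemma,
$\alpha^\gl_t(B)\gO_\gl$ converges weakly to $\omega_\gl(B)\gO_\gl$.
As $\gO_\gl$ is separating, the detector thermalizes.\Halmos

\subsection*{Proof of Theorem \ref{third}}

The operators $Q_\pm$ have weights $\pm1$, and matrix multiplication
gives $U(w)=e^{iQ_+}e^{-iQ_-}e^{iQ_+}$. Define the unitary
$$\Gamma_\gl:=e^{i\tQ_+}e^{-i\tQ_-}e^{i\tQ_+}U(w)^*.$$
Since $\|h_\pm\|\leq|\gl|v$, one has $\|\Gamma_\gl-1\|\leq3|\gl|v$.
As $h_\pm$ is holomorphic in a strip, the Dyson series shows that
$e^{ia\tQ_\pm}$, $\Gamma_\gl$ and $\Gamma_\gl^*$ are real analytic in
$\gl$ with respect to the norm.

Apply Lemma \ref{slice} to the factor $\dN$ on $\complex^n\otimes\dH$
and to the vacuum state on its commutant $\dM'$. By Arveson's extension
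theorem \cite{Arv69}, the resulting map extends to a map $\Phi$ of norm
one from the algebra of all bounded operators on $\complex^n\otimes\dH$
into itself. For $X\in\dN$, the entries of $U(w)XU(w)^*$ are in $\dM'$,
so
$$\Phi(X)=X,\qquad\Phi(U(w)XU(w)^*)=\langle\gO|X|\gO\rangle=:E(X).$$
If $X\in\dZ_\gl$, then $U(w)XU(w)^*=\Gamma_\gl^*X\Gamma_\gl$, and hence
\begin{equation}\label{contraction}
X-E(X)=R_\gl(X),\qquad R_\gl(X):=\Phi(X-\Gamma_\gl^*X\Gamma_\gl).
\end{equation}
The linear map $R_\gl$ is defined on all bounded operators, it is real
analytic in $\gl$, and $\|R_\gl\|\leq6|\gl|v$. So for $|\gl|<1/(6v)$,
$$\dZ_\gl\subset(1-R_\gl)^{-1}(\Mat),$$
and in particular $\dZ_\gl$ has finite dimension.

Suppose that $\dZ_{\gl_k}\neq\complex1$ for a sequence $\gl_k\to0$,
$\gl_k\neq0$. By Lemma \ref{fixed}, there are selfadjoint fixed points
$X_k\in\dZ_{\gl_k}$ with $\omega_{\gl_k}(X_k)=0$ and $\|X_k\|=1$. By
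(\ref{contraction}), $\|E(X_k)\|\to1$ and
$$X_k\gO_{\gl_k}=E(X_k)\gO_0+O(\gl_k).$$
The vectors $E(X_k)\gO_0$ lie in $\Pi\dK$, and their norms stay away
from zero because $\rho$ is invertible. After normalization, Lemma
\ref{golden} (ii) contradicts (G). So $\dZ_\gl=\complex1$ for small
$\gl\neq0$.

Finally, for $Y\in\Mat$, the operator $(1-R_\gl)^{-1}(Y)$ belongs to
$\dZ_\gl$ if and only if all matrix elements of its commutators with
$\dM'$ and with the unitaries $e^{ia\tQ_\pm}$ vanish. This is a system
of linear equations for the $n^2$ entries of $Y$. Its coefficients are
real analytic in $|\gl|<1/(6v)$, and its solution space has the
dimension of $\dZ_\gl$. For small $\gl\neq0$ its rank is $n^2-1$. So
some minor of this size does not vanish identically, and outside the
discrete set of its zeros one has $\dZ_\gl=\complex1$. Lemma
\ref{main lemma} (ii) completes the proof.\Halmos

\section{Conclusion}\label{conclusion}

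For the nets of Proposition \ref{complements}, the static and the
dynamical form of the Unruh effect are equivalent. If the
Bisognano-Wichmann property holds, every accelerated detector with a
weak, differentiable and effective local coupling thermalizes, however
strong the self-interaction of the field may be. If it fails, no
accelerated detector has a normal equilibrium state to approach. Each of the known
derivations of that property thus becomes a proof of Unruh's prediction
for the class of theories concerned.

The couplings considered here are bounded, as is natural for a net of
observables. So the linear coupling to a free field treated in
\cite{DM06} is not a special case of our results. An extension to
unbounded couplings would need a substitute for the operator norm
estimates used above. We have also not determined how the rate $\gamma$
in Corollary \ref{rate} depends on $\gl$.

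For massive theories, strong coupling remains open. Lemma
\ref{main lemma} is valid there as well, and it reduces the question to
the triviality of $\dZ_\gl$. What is missing is a compactness property
that can take the role of the conformal Hamiltonian in the second
thermalization theorem.

\end{document}
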